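\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\newcommand{\G}{\mathbb{G}}
\newcommand{\ints}{\mathbb{Z}}
\newcommand{\M}{\mathfrak{M}}
\newcommand{\hM}{\hat{\mathfrak{M}}}
\newcommand{\R}{\mathfrak{R}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\Har}{\mathcal{H}}
\newcommand{\tHar}{\tilde{\mathcal{H}}}
\newcommand{\Mcb}{\mathcal{M}_{\mathrm{cb}}(A(G))}
\newcommand{\vt}{\mathbin{\bar{\otimes}}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\cb}{\mathrm{cb}}
\DeclareMathOperator{\VN}{VN}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Bim}{Bim}
\DeclareMathOperator{\supp}{supp}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
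\newenvironment{items}{\begin{enumerate}[\rm (i)]}{\end{enumerate}}
\newenvironment{alphitems}{\begin{enumerate}[\rm (a)]}{\end{enumerate}}
\title{Harmonic operators with and without\\ the approximation property}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
M.\ Neufang and V.\ Runde showed, under additional hypotheses, that the operators on $L^2(G)$ which are harmonic for a positive definite function are generated by $L^\infty(G)$ and the harmonic elements of $\VN(G)$. This description is now known for every set of completely bounded multipliers of a locally compact quantum group with the approximation property. We study what happens without that property. We prove the description for every bounded, left amenable semigroup of multipliers of a regular quantum group, and for every left amenable semigroup of completely contractive multipliers of an arbitrary one. We then show that it holds for all sets of measures on a locally compact group $G$ \emph{if and only if} $G$ has the approximation property. In particular, it fails for $\SL(3,\ints)$, which answers a question of M.\ Anoussis, A.\ Katavolos, and I.\ G.\ Todorov. It can even fail for a single measure whose convolution powers grow arbitrarily slowly.
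\end{abstract}

\section*{Introduction}

Let $G$ be a locally compact group. A normalized positive definite function $\sigma$ on $G$ acts on $\VN(G)$, and also on all of $\B(L^2(G))$. Write $\Har_\sigma$ and $\tHar_\sigma$ for the two spaces of fixed points. The main theorem of \cite{NR} says that $\tHar_\sigma$ is generated by $\Har_\sigma$ and $L^\infty(G)$, provided that $\sigma \in A(G)$ or that $G$ has the approximation property of \cite{HK}. Its counterpart for a probability measure, in which $L^\infty(G)$ and $\VN(G)$ trade places, is due to M.\ Izumi for discrete groups (\cite{Izu}) and to W.\ Jaworski and M.\ Neufang beyond them (\cite{JN}). The authors of \cite{NR} expected both to be cases of one theorem on Kac algebras or locally compact quantum groups.

The common statement is the following. A set $\Sigma$ of completely bounded multipliers of a locally compact quantum group $\G$ has a space $\Har_\Sigma$ of common fixed points in $L^\infty(\G)$, and a space $\tHar_\Sigma$ of common fixed points in $\B(L^2(\G))$. One asks whether
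\begin{equation} \label{formula}
  \tHar_\Sigma = \Bim(\Har_\Sigma),
\end{equation}
where $\Bim$ denotes the generated $w^\ast$-closed $L^\infty(\hat{\G})$-bimodule.

Earlier work restricts either $\Sigma$ or $\G$. M.\ Kalantar, M.\ Neufang, and Z.-J.\ Ruan proved (\ref{formula}) for one quantum probability measure on any $\G$ (\cite{KNR}), and P.\ Salmi and A.\ Skalski proved it for one contractive measure on a classical group (\cite{SS}). For arbitrary $\Sigma$, it was obtained by M.\ Anoussis, A.\ Katavolos, and I.\ G.\ Todorov when $L^\infty(\G) = \VN(G)$ (\cite{AKT1}), and for abelian, compact, and weakly amenable discrete groups (\cite{AKT2}). J.\ Crann and M.\ Neufang extended this to all groups with the approximation property (\cite{CN}; see \cite{CKN} for discrete quantum groups). Recently, J.\ Crann, J.\ De Ro, and J.\ Krajczok did so for all locally compact quantum groups with the approximation property (\cite{CDK}).

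Whether (\ref{formula}) holds for all sets of measures on every locally compact group was asked in \cite{AKT2}, and is recorded as open in \cite{CDK}. The approximation property is known to be necessary for the analogous statement about \emph{all} dual operator spaces with an action (\cite{And}, \cite{CDK}). Those results, however, allow arbitrary operator coefficients, and they do not decide the question for subspaces of $L^\infty(G)$.

We settle this question, and we find the exact growth condition on a multiplier under which no approximation property is needed.

After the preliminaries, Section \ref{bounded} establishes (\ref{formula}) whenever $\Sigma$ generates a bounded, left amenable semigroup and $\G$ is regular (Theorem \ref{thmA}). This applies to every power bounded multiplier of a Kac algebra. For complete contractions, regularity is not needed. The theorem thus contains the description of $\tHar_\sigma$ from \cite{NR}, without its hypotheses, as well as the cases treated in \cite{KNR} and \cite{SS}.

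Section \ref{factor} supplies our main new tool: if $G$ is not amenable, then every null sequence of compact operators on $L^2(G)$ is obtained from a \emph{single} compact operator by applying a bounded sequence in $L^1(G)$. In Section \ref{extract}, we pass from equivariant maps on the compact operators, which need not be completely bounded, to completely bounded multipliers of $A(G)$.

The two are combined in Section \ref{main}. There we prove that (\ref{formula}) holds for all sets of measures on a locally compact group $G$ if and only if $G$ has the approximation property (Theorem \ref{thmB}). We also show that neither boundedness nor amenability can be dropped from Theorem \ref{thmA}. Our converse concerns groups; for general quantum groups, we do not know whether (\ref{formula}) forces the approximation property.

\section{Preliminaries}

Our reference for locally compact quantum groups is \cite{KV2}. Given such a $\G$, we put $\M := L^\infty(\G)$ and $\hM := L^\infty(\hat{\G})$, and we write $\B$, $\K$, and $\T$ for the bounded, the compact, and the trace class operators on $L^2(\G)$. The fundamental unitaries $W \in \M \vt \hM$ and $V \in \hM' \vt \M$ implement the co-multiplication:
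\[
  \Gamma(x) = W^\ast(1 \otimes x)W = V(x \otimes 1)V^\ast \qquad (x \in \M).
\]
The second expression extends $\Gamma$ to a co-associative map $\Gamma \colon \B \to \B \vt \M$ with $\Gamma(\hat{y}) = \hat{y} \otimes 1$ for $\hat{y} \in \hM$. We set
\[
  T_\omega := (\omega \otimes \id)\Gamma(T) \in \M \qquad (T \in \B, \, \omega \in \T).
\]
The quantum group is \emph{regular} if $(\K \otimes 1)V(1 \otimes \K)$ spans a dense subspace of the minimal tensor product $\K \otimes \K$. All Kac algebras, and all compact and discrete quantum groups, are regular (\cite{BS}).

If $\Phi$ is a completely bounded map between von Neumann algebras, normal or not, then $\id \otimes \Phi$ is defined by $(\omega \otimes \id)(\id \otimes \Phi)(z) = \Phi((\omega \otimes \id)(z))$ for all normal $\omega$. Identities involving such maps are checked on these slices.

An \emph{action} of $\G$ on a von Neumann algebra $\R$ is a normal, unital, injective $^\ast$-homomorphism $\alpha \colon \R \to \M \vt \R$ with $(\Gamma \otimes \id)\alpha = (\id \otimes \alpha)\alpha$. We use the following standard consequence of biduality (\cite[Section 2]{Vae}; see also \cite{KNR}), in which both sides are the crossed product:
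\begin{equation} \label{crossed}
  \{ z \in \B \vt \R : (\Gamma \otimes \id)(z) = (\id \otimes \alpha)(z) \}
  = \overline{\operatorname{span}}^{w^\ast} \alpha(\R)(\hM \otimes 1).
\end{equation}

By a \emph{multiplier} of $\G$, we mean a normal, completely bounded map $\sigma \colon \M \to \M$ with $\Gamma\sigma = (\id \otimes \sigma)\Gamma$. It has a unique extension to a normal, completely bounded $\hM$-bimodule map $\theta(\sigma)$ on $\B$, and $\Gamma \theta(\sigma) = (\id \otimes \sigma)\Gamma$ (\cite{JNR}). For a set $\Sigma$ of multipliers, let
\[
  \tHar_\Sigma := \{ T \in \B : \theta(\sigma)(T) = T \text{ for all } \sigma \in \Sigma \}
  \quad\text{and}\quad \Har_\Sigma := \tHar_\Sigma \cap \M.
\]
Then $\Bim(\Har_\Sigma) \subset \tHar_\Sigma$, and
\begin{equation} \label{slices}
  T \in \tHar_\Sigma \quad\Longleftrightarrow\quad T_\omega \in \Har_\Sigma \text{ for all } \omega \in \T.
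\end{equation}

Now let $G$ be a locally compact group with left Haar measure $|\cdot|$ and with left and right regular representations $\lambda$ and $\rho$. For $\M = \VN(G)$, we have $\hM = L^\infty(G)$, the multipliers are given by $\Mcb$, and we are in the setting of \cite{NR}. For $\M = L^\infty(G)$, we have $\hM = \VN(G)$, and the multipliers are given by the measures $\mu \in M(G)$, acting through
\[
  \mu \cdot T := \theta(\mu)(T) = \int_G \rho(s)T\rho(s)^\ast \, d\mu(s) \qquad (T \in \B).
\]
This is a left module action. We write $s \cdot T$ for $\delta_s \cdot T$, so that $T_\omega(s) = \langle s \cdot T, \omega \rangle$. On $\K$, the action of $G$ is norm continuous. We identify $f \in L^\infty(G)$ with the multiplication operator $M_f$; then $(\mu \cdot f)(x) = \int f(xs) \, d\mu(s)$.

For a closed left ideal $J$ of $L^1(G)$, let
\[
  \ker\theta(J) := \{ T \in \B : w \cdot T = 0 \text{ for all } w \in J \}.
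\]
This space is denoted by $(\operatorname{Ran} J)^\perp$ in \cite{AKT2}. It meets $L^\infty(G)$ in $J^\perp$. Since $J^\perp$ is invariant under left translation, $\Bim(J^\perp)$ is the $w^\ast$-closed span of the operators $M_f\lambda(g)$ with $f \in J^\perp$ and $g \in G$. The spaces $\ker\theta(J)$ are exactly the spaces $\tHar_\Sigma$ with $\Sigma \subset M(G)$: given $J$, take $\Sigma = \delta_e + J$, and given $\Sigma$, let $J$ be the closed span of all $w \ast (\mu - \delta_e)$ with $w \in L^1(G)$ and $\mu \in \Sigma$.

Finally, a continuous function $u$ belongs to $\Mcb$ if and only if the matrices $[u(x^{-1}y)]_{x,y \in F}$, for finite $F \subset G$, have uniformly bounded Schur multiplier norms; the best bound is $\|u\|_\cb$ (see \cite{Jol}). The closure of $C_c(G)$ in $\Mcb^\ast$ is a predual of $\Mcb$, and $G$ has the \emph{approximation property} if $1$ is in the corresponding $w^\ast$-closure of $A(G)$ (\cite{HK}). Amenable groups have this property, whereas $\SL(3,\ints)$ and $\SL(3,\mathbb{R})$ do not (\cite{LdlS}).

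\section{Bounded semigroups of multipliers} \label{bounded}

Throughout this section, $\G$ is a locally compact quantum group. Our plan is to lift a harmonic operator to the crossed product of a von Neumann algebra, where (\ref{crossed}) is available.

\begin{lemma} \label{lift}
Let $X \subset \M$ be a $w^\ast$-closed subspace, let $\alpha$ be an action of $\G$ on $\R$, and let $\pi \colon \R \to X$ be normal and completely bounded with $\Gamma\pi = (\id \otimes \pi)\alpha$. If $T \in \B$ satisfies $\Gamma(T) = (\id \otimes \pi)(z)$ for some $z$ in the space \emph{(\ref{crossed})}, then $T \in \Bim(X)$.
\end{lemma}
\begin{proof}
The normal map $\id \otimes \pi$ sends $\alpha(x)(\hat{y} \otimes 1)$ to $\Gamma(\pi(x)\hat{y})$. Hence it sends the crossed product into the $w^\ast$-closed space $\Gamma(\Bim(X))$, and $\Gamma$ is injective.
\end{proof}

Let $\mathfrak{A}$ be the unital $C^\ast$-algebra of those $x \in \M$ for which $\Gamma(x)(k \otimes 1)$ and $(k \otimes 1)\Gamma(x)$ lie in $\K \otimes \M$ for every $k \in \K$.

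\begin{lemma} \label{regular}
If $\G$ is regular, then $T_\omega \in \mathfrak{A}$ for all $T \in \B$ and $\omega \in \T$.
\end{lemma}
\begin{proof}
By density, we may suppose that $\omega = \omega'(k_1 \, \cdot \, k_2)$ with $k_1, k_2 \in \K$. For $k \in \K$, co-associativity gives
\[
  \Gamma(T_\omega)(k \otimes 1) = (\omega' \otimes \id \otimes \id)
  \left( [(k_1 \otimes 1)V]_{12} \, \Gamma(T)_{13} \, [V^\ast(k_2 \otimes k)]_{12} \right).
\]
Approximate $V^\ast(k_2 \otimes k)$ in norm by sums of tensors $k_3 \otimes k_4$ of compact operators, and move $k_4$ past $\Gamma(T)_{13}$. By regularity, $(k_1 \otimes 1)V(1 \otimes k_4)$ is a norm limit of sums of such tensors $k_5 \otimes k_6$. Each resulting term lies in $k_6 \otimes \M$, so that $\Gamma(T_\omega)(k \otimes 1) \in \K \otimes \M$. The other condition follows by taking adjoints.
\end{proof}

In case (a) of the next proposition, we use a quantum version of the equivariant enveloping von Neumann algebra (see \cite{BEW} for groups). In case (b), we use ternary rings of operators, as was done for classical groups in \cite{SS}.

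\begin{proposition} \label{projection}
Let $P$ be a completely bounded projection of $\M$ onto a $w^\ast$-closed subspace $X$ such that $\Gamma P = (\id \otimes P)\Gamma$. Suppose that one of the following holds:
\begin{alphitems}
\item $\G$ is regular;
\item $P$ is completely contractive.
\end{alphitems}
Then every $T \in \B$ with $T_\omega \in X$ for all $\omega \in \T$ lies in $\Bim(X)$.
\end{proposition}
\begin{proof}
Suppose that (a) holds. Let $\iota \colon \M \to \M^{\ast\ast}$ be the canonical embedding, and set
\[
  \beta := (\id \otimes \iota)\Gamma \colon \M \to \M \vt \M^{\ast\ast}
  \quad\text{and}\quad \alpha := \Gamma \otimes \id,
\]
so that $\alpha\beta = (\id \otimes \beta)\Gamma$. The map $\id \otimes \iota$ is a $\B \otimes 1$-bimodule map and is multiplicative on $\K \otimes \M$. Multiplying on both sides by elements of $\K \otimes 1$, we see that $\beta$ is a unital $^\ast$-homomorphism on $\mathfrak{A}$. Thus the $w^\ast$-closure $\R$ of $\beta(\mathfrak{A})$ is a von Neumann algebra. For $x \in \mathfrak{A}$, the slices of $\alpha\beta(x)$ are the elements $\beta(x_\omega)$, which lie in $\R$ by Lemma \ref{regular}. Hence $\alpha$ is an action on $\R$.

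Let $\bar{P} \colon \M^{\ast\ast} \to \M$ be the normal extension of $P$. Since $(\id \otimes \bar{P})\beta = \Gamma P$, the map $\id \otimes \bar{P}$ sends $\R$ into $\Gamma(X)$. Therefore, $\pi := \Gamma^{-1}(\id \otimes \bar{P})|_\R$ is a normal, completely bounded map into $X$, with $\pi\beta = P$ on $\mathfrak{A}$. The identity $\Gamma\pi = (\id \otimes \pi)\alpha$ holds on $\beta(\mathfrak{A})$, and thus on $\R$.

Put $z := (\id \otimes \beta)\Gamma(T)$. Its slices are the $\beta(T_\omega)$, so that $z \in \B \vt \R$ by Lemma \ref{regular}. Moreover,
\[
  (\Gamma \otimes \id)(z) = (\id \otimes \id \otimes \beta)(\id \otimes \Gamma)\Gamma(T) = (\id \otimes \alpha)(z).
\]
As $\pi\beta(T_\omega) = P(T_\omega) = T_\omega$, we have $(\id \otimes \pi)(z) = \Gamma(T)$, and Lemma \ref{lift} applies.

Suppose that (b) holds. We use the following facts from \cite[Section 1]{SS}. The $w^\ast$-closed range of a completely contractive projection $P$ on a von Neumann algebra is a $W^\ast$-ternary ring of operators under $(a,b,c) \mapsto P(ab^\ast c)$, with the same matrix norms and $w^\ast$-topology. The ternary product is determined by the matrix norms. A normal, injective ternary morphism extends to a normal, injective, corner preserving $^\ast$-homomorphism of the linking von Neumann algebras.

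Let $\R$ be the linking von Neumann algebra of $X$, so that $X = p\R(1-p)$ for a projection $p$. The range of $\id \otimes P$ on $\M \vt \M$ is the Fubini product of $\M$ and $X$, which we identify with the corresponding corner of $\M \vt \R$. Since $\Gamma P = (\id \otimes P)\Gamma$, the map $\Gamma|_X$ is a ternary morphism into this corner. Let $\alpha \colon \R \to \M \vt \R$ be its extension. Then $(\Gamma \otimes \id)\alpha = (\id \otimes \alpha)\alpha$, because this holds on $X$.

To see that $\alpha$ is unital, we argue as in \cite[Lemma 6.4]{KV1}. The projection $q := \alpha(1)$ satisfies
\[
  W_{12}^\ast q_{23} W_{12} = (\id \otimes \alpha)(q) \leq (\id \otimes \alpha)(1) = q_{23}.
\]
Thus $(1 - q_{23})W_{12}^\ast q_{23} = 0$, and slicing yields $(1-q)(\hM \otimes 1)q = 0$. So $q$ commutes with $\hM \otimes 1$, and the inequality above is an equality. By injectivity, $q = 1$.

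Hence $\alpha$ is an action, and $\alpha(p) = 1 \otimes p$ because $\alpha$ preserves the corners. Now apply Lemma \ref{lift} with $\pi(x) := px(1-p)$ and with $z := \Gamma(T)$, viewed in $\B \vt \R$.
\end{proof}

This gives our first main result.

\begin{theorem} \label{thmA}
Let $\G$ be a locally compact quantum group, and let $\Sigma$ be a set of multipliers that generates a left amenable semigroup $\mathcal{S}$. Suppose that one of the following holds:
\begin{alphitems}
\item $\G$ is regular and $\sup \{ \|\sigma\|_\cb : \sigma \in \mathcal{S} \} < \infty$;
\item $\Sigma$ consists of complete contractions.
\end{alphitems}
Then $\tHar_\Sigma = \Bim(\Har_\Sigma)$.
\end{theorem}
\begin{proof}
Let $m$ be a left invariant mean on $\mathcal{S}$, and define $P \colon \M \to \M$ by
\[
  \langle P(x), \omega \rangle := m(\sigma \mapsto \langle \sigma(x), \omega \rangle) \qquad (x \in \M, \, \omega \in \M_\ast).
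\]
Then $\|P\|_\cb \leq \sup_{\sigma \in \mathcal{S}} \|\sigma\|_\cb$, and $P$ is the identity on $\Har_\Sigma$. Each $\sigma \in \mathcal{S}$ is normal, so that $\sigma P = P$ by invariance of $m$. Hence $P$ is a projection onto $\Har_\Sigma$. Every multiplier commutes with the normal maps $x \mapsto x_\omega$, and therefore so does $P$. This means that $\Gamma P = (\id \otimes P)\Gamma$. The claim follows from (\ref{slices}) and Proposition \ref{projection}.
\end{proof}

Commutative semigroups are amenable, and so we obtain:

\begin{corollary}
The equality $\tHar_\sigma = \Bim(\Har_\sigma)$ holds for every multiplier $\sigma$ of a Kac algebra with $\sup_n \|\sigma^n\|_\cb < \infty$, and for every completely contractive multiplier of a locally compact quantum group.
\end{corollary}

\begin{remark}
Let $\M = \VN(G)$, and let $\sigma$ be positive definite with $\sigma(e) = 1$. Then $\Har_\sigma$ is generated by $\lambda(\sigma^{-1}(\{1\}))$, which normalizes $L^\infty(G)$. The corollary therefore reads $\tHar_\sigma = (\Har_\sigma \cup L^\infty(G))''$, which is the formula of \cite{NR}. That this special case needs no hypotheses was already known from \cite{KNR} and \cite{AKT1}.
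\end{remark}

\section{A factorization theorem for compact operators} \label{factor}

From now on, $G$ is a locally compact group and $\M = L^\infty(G)$. For a closed normal subgroup $N$, we call a set \emph{$N$-compact} if it has the form $LN$ with $L \subset G$ compact. Non-amenability enters only through the following lemma.

\begin{lemma} \label{escape}
Let $G$ be non-amenable. Then there are a closed normal subgroup $N$ and a net $(r_i)$ in $G$ such that:
\begin{items}
\item $(r_i)$ eventually leaves every $N$-compact set;
\item $|(C \setminus N) \cap r_i B r_i^{-1}| \to 0$ whenever $C$ is compact and $B$ is $N$-compact.
\end{items}
\end{lemma}
\begin{proof}
Suppose first that $G$ has no compact, conjugation invariant neighborhood of $e$. We claim that $\inf_r |C \cap rCr^{-1}| = 0$ for every compact $C$. If $G$ is not unimodular, then already $\inf_r |rCr^{-1}| = 0$. If $G$ is unimodular and the infimum is positive, then the element $\eta$ of least norm in the closed convex hull of $\{ 1_{rCr^{-1}} : r \in G \} \subset L^2(G)$ is non-zero and conjugation invariant. So $g \mapsto \langle \lambda(g)\eta, \eta \rangle$ is a conjugation invariant function in $C_0(G)$ that does not vanish at $e$. This produces a compact invariant neighborhood, a contradiction.

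Given a compact $C$ and a compact neighborhood $U$ of $e$, apply the claim to $C' := C \cup U \cup C^{-1}UC$. Since $C' \cap rC'r^{-1} \supset U$ for $r \in C$, we find $r \notin C$ with $|C \cap rCr^{-1}|$ as small as we please. Thus $N = \{e\}$ will do.

Suppose now that $G$ has a compact invariant neighborhood of $e$. The elements with relatively compact conjugacy class then form an open normal subgroup $G_1$. It is an $[\mathrm{FC}]^-$-group and hence amenable (see \cite{Pal}). Let $N$ be the preimage of the largest amenable normal subgroup of the discrete group $G/G_1$. Then $Q := G/N$ is discrete, non-trivial, and has no non-trivial amenable normal subgroup. In particular, all conjugacy classes of $Q$ other than $\{e\}$ are infinite. For a finite set $F \subset Q$, the elements $q$ with $q \in F$ or $(F \setminus \{e\}) \cap qFq^{-1} \neq \varnothing$ form a finite union of cosets of subgroups of infinite index. By B.\ H.\ Neumann's lemma (\cite{Neu}), this union is not all of $Q$. Letting $F$ increase, we obtain a net for which (i) holds and the sets in (ii) are eventually empty.
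\end{proof}

Fix $N$ and $(r_i)$ as in Lemma \ref{escape}. Let $M_c(G)$ be the algebra of compactly supported measures, let $L^1_c(G) := L^1(G) \cap M_c(G)$, and set
\[
  \|\nu\|_N := \sup_{x \in G} |\nu|(xN) \qquad (\nu \in M_c(G)).
\]
We equip $Y := \K \times M_c(G)$ with the seminorm and the left $M_c(G)$-action
\[
  \|(T,\nu)\| := \max \{ \|T\|, \|\nu\|_N \} \quad\text{and}\quad \mu \cdot (T,\nu) := (\mu \cdot T, \mu \ast \nu).
\]
Then $\|\mu \cdot y\| \leq \|\mu\| \|y\|$ for $y \in Y$. We say that $y = (T,\nu)$ is \emph{carried} by an $N$-compact set $B$ if $T = 1_{B^{-1}} T 1_{B^{-1}}$ and $\supp \nu \subset B$, and that $y$ is \emph{local} if there is such a $B$. In this case, $\mu \cdot y$ is carried by $(\supp \mu)B$. If $y_1, \ldots, y_k$ are carried by pairwise disjoint $N$-compact sets, then
\begin{equation} \label{disjoint}
  \|y_1 + \cdots + y_k\| = \max_l \|y_l\|.
\end{equation}

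\begin{lemma} \label{asymp}
If $w \in L^1_c(G)$ and $y \in Y$ is local, then
\[
  \limsup_i \|(w \ast \delta_{r_i}) \cdot y\| \leq \|w\|_N \|y\|.
\]
\end{lemma}
\begin{proof}
Let $y$ be carried by $B$, and let $r \in G$. Then $(T,\nu) := \delta_r \cdot y$ is carried by $rB$. Put $S := \supp w$ and
\[
  S_x := \{ s \in S : x \in srB \}, \qquad \kappa := \sup_{x \in G} \int_{S_x} |w(s)| \, ds.
\]
For unit vectors $\xi, \eta \in L^2(G)$, we have
\[
  |\langle (w \cdot T)\xi, \eta \rangle| \leq \|T\| \int_G \|1_{(srB)^{-1}}\xi\| \, \|1_{(srB)^{-1}}\eta\| \, |w(s)| \, ds \leq \kappa \|T\|
\]
by the Cauchy--Schwarz inequality and Fubini's theorem. Also,
\[
  |w \ast \nu|(xN) \leq \int_{S_x} |\nu|(s^{-1}xN) \, |w(s)| \, ds \leq \kappa \|\nu\|_N.
\]
Hence $\|(w \ast \delta_r) \cdot y\| \leq \kappa \|y\|$.

If $s_0, s \in S_x$, then $s_0^{-1}s \in S^{-1}S \cap rBB^{-1}r^{-1}$. So $S_x$ is contained in the union of $s_0N$ and a left translate of $(S^{-1}S \setminus N) \cap rBB^{-1}r^{-1}$. Along $r = r_i$, the measure of the latter set tends to zero. Since $w$ is integrable, $\limsup_i \kappa \leq \|w\|_N$ follows.
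\end{proof}

We shall solve the equations $w_n \cdot T = T_n$ by successive corrections, much as in Newton's method. Alongside $T$, we construct a measure $\chi$ close to $\delta_e$ that is almost annihilated by every $w_n$. Each correction is multiplied by $\chi$, which makes its effect on the existing $w_n$ quadratically small. The use of infinite conjugacy classes to keep products of group elements apart is akin to the switching elements of \cite{FHTV}.

\begin{lemma} \label{step}
Let $(T_n)$ be a null sequence in $\K$, and put $t_n := (T_n,0)$. Let $y = (T,\chi) \in Y$ be local, where $\chi = \delta_e + \chi_0$ with $\chi_0 \in L^1_c(G)$ and $\|\chi_0\|_N \leq \gamma \leq \frac{1}{2}$. Let $d > 0$, and let $w_n \in L^1_c(G)$, all but finitely many of them zero, satisfy
\[
  \|t_n - w_n \cdot y\| \leq d \qquad (n \in \mathbb{N}).
\]
Then, for any $c, \eta > 0$, there are a local $y' \in \K \times L^1_c(G)$ with $\|y'\| \leq 2d$ and $v_n \in L^1_c(G)$ with $\|v_n\|_1 \leq 1$, all but finitely many of them zero, such that
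\[
  \|t_n - (w_n + cv_n) \cdot (y + c^{-1}y')\| \leq \gamma d + c^{-1}d^2 + \eta \qquad (n \in \mathbb{N}).
\]
\end{lemma}
\begin{proof}
Put $z_n := t_n - w_n \cdot y$. Its second component is $-w_n \ast \chi \in L^1_c(G)$, so that $\|w_n \ast \chi\|_N \leq d$. Fix $0 < \epsilon \leq \min\{ d/2, \eta \}$ and $m \in \mathbb{N}$. Choose $n_0$ such that $w_n = 0$ and $\|T_n\| \leq \epsilon$ for $n > n_0$. For these $n$, we take $v_n := 0$, and the assertion holds.

For $n \leq n_0$, cut down the first component of $z_n$ to obtain a local $z_n' \in \K \times L^1_c(G)$ with $\|z_n'\| \leq d$ and $\|z_n - z_n'\| \leq \epsilon$. Choose a probability density $\phi \in C_c(G)$ with $\|\phi \cdot z_n' - z_n'\| \leq \epsilon$ for all $n \leq n_0$. Split $\{1, \ldots, mn_0\}$ into sets $I_1, \ldots, I_{n_0}$ of size $m$, and put $u_k := z_n'$ for $k \in I_n$. We choose $s_1, \ldots, s_{mn_0}$ successively from the net $(r_i)$, writing
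\[
  y_k := (\chi \ast \delta_{s_k}) \cdot u_k, \qquad \phi_k := \phi \ast \delta_{s_k^{-1}}, \qquad
  \psi_{n,k} := \sum_{l \in I_n, \, l < k} \phi_l.
\]
We require the following of $s_k$, for all $n \leq n_0$:
\begin{alphitems}
\item $\|(w \ast \delta_{s_k}) \cdot u_k\| \leq \|w\|_N \, d + \epsilon$ for $w = \chi_0$, $w = w_n \ast \chi$, and $w = \psi_{n,k} \ast \chi$;
\item each of the elements
\[
  y_k, \qquad w_n \cdot y_k, \qquad \psi_{n,k} \cdot y_k, \qquad \phi_k \cdot y, \qquad \phi_k \cdot (y_1 + \cdots + y_{k-1})
\]
is carried by an $N$-compact set disjoint from all those used for indices smaller than $k$.
\end{alphitems}
Both conditions hold once $s_k$ is far enough along the net. For (a), this is Lemma \ref{asymp}. For (b), note that each listed element is carried by $Bs_kB$ or by $Bs_k^{-1}B$, with an $N$-compact set $B$ that does not depend on $s_k$, and use Lemma \ref{escape}(i). Define
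\[
  y' := \sum_{k=1}^{mn_0} y_k \quad\text{and}\quad v_n := \frac{1}{m} \sum_{k \in I_n} \phi_k \qquad (n \leq n_0).
\]

By (a), we have $\|y_k\| \leq d + \gamma d + \epsilon \leq 2d$. By (b) and (\ref{disjoint}), the same bound holds for $y'$ and for all its partial sums. In the same way,
\begin{equation} \label{est1}
  \|w_n \cdot y'\| \leq d^2 + \epsilon \quad\text{and}\quad \|v_n \cdot y\| \leq \|y\|/m.
\end{equation}
Next, we write
\[
  m \, v_n \cdot y' = \sum_{k \in I_n} \phi_k \cdot y_k + \sum_{k \in I_n} \phi_k \cdot (y_1 + \cdots + y_{k-1})
  + \sum_{k=1}^{mn_0} \psi_{n,k} \cdot y_k.
\]
A term of the first sum equals $\phi \cdot z_n' + \phi_k \cdot ((\chi_0 \ast \delta_{s_k}) \cdot u_k)$, and thus differs from $z_n$ by at most $\gamma d + 3\epsilon$. The second sum has norm at most $2d$, by (\ref{disjoint}). The measures $\phi_l \ast \chi$ are the second components of the disjointly carried elements $\phi_l \cdot y$, so that $\|\psi_{n,k} \ast \chi\|_N \leq \|\chi\|_N \leq 2$. By (a) and (\ref{disjoint}), the third sum therefore has norm at most $2d + \epsilon$. Altogether,
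\begin{equation} \label{est2}
  \|v_n \cdot y' - z_n\| \leq \gamma d + 3\epsilon + (4d + \epsilon)/m.
\end{equation}
The new error is
\[
  t_n - (w_n + cv_n) \cdot (y + c^{-1}y') = (z_n - v_n \cdot y') - c \, v_n \cdot y - c^{-1} w_n \cdot y'.
\]
By (\ref{est1}) and (\ref{est2}), it satisfies the required bound if $\epsilon$ is small and $m$ is large.
\end{proof}

\begin{theorem} \label{factorization}
Let $G$ be a non-amenable locally compact group, and let $(T_n)$ be a null sequence in $\K$. Then there are $T \in \K$ and $w_n \in L^1(G)$ with $\|w_n\|_1 \leq 2$ such that $w_n \cdot T = T_n$ for all $n$.
\end{theorem}
\begin{proof}
By scaling, we may suppose that $\|T_n\| \leq d_0 := \frac{1}{25}$ for all $n$. Start with $y = (0,\delta_e)$ and $w_n = 0$. For $j = 0,1,2,\ldots$, apply Lemma \ref{step} with
\[
  d = 4^{-j}d_0, \qquad c = 2^{-j}, \qquad \gamma = 4d_0, \qquad \eta = d/20,
\]
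and replace $y$ by $y + c^{-1}y'$ and $w_n$ by $w_n + cv_n$. The $j$-th increment of $y$ has norm at most $2^{1-j}d_0$, so that $\|\chi_0\|_N \leq \gamma$ holds throughout. The new error is at most $5d_0d + d/20 = d/4$, so that the process continues. The first components of $y$ converge in norm to some $T \in \K$, and each $w_n$ converges in $L^1(G)$ to an element of norm at most $2$. The errors tend to zero, which gives $w_n \cdot T = T_n$ in the limit.
\end{proof}

\section{From equivariant maps to multipliers} \label{extract}

The bounded linear maps from $\K$ to $\B$ form the dual of the Banach space projective tensor product $\K \otimes^\gamma \T$. Let $\mathcal{E}$ be the $w^\ast$-closed subspace of those $\Psi$ with $\Psi(s \cdot T) = s \cdot \Psi(T)$ for all $s \in G$ and $T \in \K$. It contains the inclusion map, which we denote by $\id$, and also the maps
\[
  \Psi_{\omega,g}(T) := M_{T_\omega} \lambda(g) \qquad (\omega \in \T, \, g \in G).
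\]
Let $\mathcal{E}_0$ be the linear span of the $\Psi_{\omega,g}$.

The next construction is a variant of Haagerup's way of associating a multiplier with a map on $\VN(G)$ (see \cite[Section 2]{HK}). As our maps are only bounded and $G$ need not be discrete, two averaging arguments are required.

\begin{lemma} \label{multiplier}
There is a $w^\ast$-$w^\ast$-continuous linear map $\mathcal{E} \to \Mcb$, $\Psi \mapsto u_\Psi$, such that $u_{\id} = 1$ and $u_\Psi \in A(G)$ for all $\Psi \in \mathcal{E}_0$.
\end{lemma}
\begin{proof}
Fix a compact, symmetric neighborhood $U$ of $e$ and a unit vector $\xi \in L^2(G)$ supported in $U$. Put $\xi_s := \rho(s)\xi$, which is supported in $Us^{-1}$, and $E_{s,t} := \langle \, \cdot \, , \xi_t \rangle \xi_s$. For $\Psi \in \mathcal{E}$, the kernel
\[
  k(s,t) := \langle \Psi(E_{s,t})\xi_t, \xi_s \rangle \qquad (s,t \in G)
\]
is bounded and continuous, and $k(gs,gt) = k(s,t)$ for $g \in G$. Define
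\[
  u_\Psi(g) := |U|^{-2} \int_U \int_U k(a,gb) \, da \, db \qquad (g \in G).
\]
Then $u_\Psi$ is continuous, and $u_{\id} = 1$.

Call a set $S \subset G$ \emph{separated} if $s^{-1}s' \notin U^2$ for distinct $s,s' \in S$. The vectors $\xi_s$ with $s \in S$ are then orthonormal. Let $S$ and $S'$ be finite separated sets, let $[a_{s,t}]$ be a scalar $S \times S'$ matrix, and let $\epsilon_s$ and $\epsilon'_t$ be independent random signs. We have
\[
  a_{s,t} \, k(s,t) = \mathbb{E} \, \epsilon_s \epsilon'_t \Big\langle \Psi\Big( \sum_{x \in S, \, y \in S'} \epsilon_x \epsilon'_y a_{x,y} E_{x,y} \Big) \xi_t, \xi_s \Big\rangle.
\]
Hence $[k(s,t)]_{s \in S, \, t \in S'}$ has Schur multiplier norm at most $\|\Psi\|$.

Let $F \subset G$ be finite. Take a Poisson point process on $FU^3$ with Haar measure as its intensity. Let $S$ consist of those of its points $s \in FU$ for which no other point, counted with multiplicity, lies in $sU^2$. Then $S$ is finite and separated. A point placed at $s \in FU$ is retained with probability $e^{-|U^2|}$, so that
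\[
  \mathbb{E} \sum_{s \in S} f(s) = e^{-|U^2|} \int_{FU} f(s) \, ds
\]
for bounded Borel functions $f$. With an independent copy $S'$ of $S$, we obtain for $x,y \in F$ that
\[
  u_\Psi(x^{-1}y) = |U|^{-2} \int_{xU} \int_{yU} k(s,t) \, dt \, ds
  = C \, \mathbb{E} \sum_{s \in S \cap xU} \, \sum_{t \in S' \cap yU} k(s,t),
\]
where $C := e^{2|U^2|}|U|^{-2}$. A translate $xU$ contains at most one point of a separated set. So the $F \times F$ matrix under the expectation arises from $[k(s,t)]_{s \in S, \, t \in S'}$ by deleting or repeating rows and columns and by inserting zero ones. These operations do not increase the Schur multiplier norm. Thus $u_\Psi \in \Mcb$ with $\|u_\Psi\|_\cb \leq C\|\Psi\|$.

For $f \in C_c(G)$, the functional $\Psi \mapsto \int f u_\Psi$ is given by a Bochner integral in $\K \otimes^\gamma \T$, and is therefore $w^\ast$-continuous. The $w^\ast$-continuous functionals form a norm closed subspace of $\mathcal{E}^\ast$, and $C_c(G)$ is dense in the predual of $\Mcb$. Hence the bounded map $\Psi \mapsto u_\Psi$ is $w^\ast$-$w^\ast$-continuous.

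Finally, if $\Psi = \Psi_{\omega,g}$, then $k(s,t) = 0$ unless $gUt^{-1}$ meets $Us^{-1}$, i.e., unless $s^{-1}t \in UgU$. So $u_\Psi$ is a multiplier with compact support, and thus lies in $A(G)$.
\end{proof}

\begin{corollary} \label{tensor}
If $G$ lacks the approximation property, then there are a null sequence $(T_n)$ in $\K$ and a sequence $(\omega_n)$ in $\T$ with $\sum_n \|\omega_n\| < \infty$ such that
\[
  \sum_n \langle T_n, \omega_n \rangle = 1 \quad\text{and}\quad
  \sum_n \langle \Psi(T_n), \omega_n \rangle = 0 \qquad (\Psi \in \mathcal{E}_0).
\]
\end{corollary}
\begin{proof}
By Lemma \ref{multiplier}, $\id$ is not in the $w^\ast$-closure of $\mathcal{E}_0$. So some element of $\K \otimes^\gamma \T$ annihilates $\mathcal{E}_0$ and takes the value $1$ at $\id$. Like every element of $\K \otimes^\gamma \T$, it can be written as $\sum_n T_n \otimes \omega_n$ with $\|T_n\| \to 0$ and $\sum_n \|\omega_n\| < \infty$.
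\end{proof}

\section{The r\^ole of the approximation property} \label{main}

Everything is now in place for our second main result.

\begin{theorem} \label{thmB}
The following are equivalent for a locally compact group $G$:
\begin{items}
\item $G$ has the approximation property;
\item $\tHar_\Sigma = \Bim(\Har_\Sigma)$ for every $\Sigma \subset M(G)$;
\item $\ker\theta(J) = \Bim(J^\perp)$ for every closed left ideal $J$ of $L^1(G)$;
\item $\K \cap \ker\theta(J) \subset \Bim(J^\perp)$ for every closed left ideal $J$ of $L^1(G)$.
\end{items}
\end{theorem}
\begin{proof}
(i) $\Longrightarrow$ (iii) is the theorem of Crann and Neufang (\cite[Section 5]{CN}). We saw (ii) $\Longleftrightarrow$ (iii) in the preliminaries, and (iii) $\Longrightarrow$ (iv) is clear.

(iv) $\Longrightarrow$ (i): Suppose that $G$ lacks the approximation property, and take $(T_n)$ and $(\omega_n)$ from Corollary \ref{tensor}. As $G$ is not amenable, Theorem \ref{factorization} provides $T \in \K$ and a bounded sequence $(w_n)$ in $L^1(G)$ with $w_n \cdot T = T_n$. Consider the closed left ideal
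\[
  J := \{ w \in L^1(G) : w \cdot T = 0 \}.
\]
Certainly $T \in \K \cap \ker\theta(J)$. Since $\langle T_\omega, w \rangle = \langle w \cdot T, \omega \rangle$, the ideal $J$ is the pre-annihilator of the linear space $\{ T_\omega : \omega \in \T \}$. This space is thus $w^\ast$-dense in $J^\perp$, so that $\Bim(J^\perp)$ is the $w^\ast$-closure of $\{ \Psi(T) : \Psi \in \mathcal{E}_0 \}$.

Define a normal functional $\Omega$ on $\B$ by
\[
  \Omega(S) := \sum_n \langle w_n \cdot S, \omega_n \rangle \qquad (S \in \B).
\]
For $\Psi \in \mathcal{E}$, we have $w_n \cdot \Psi(T) = \Psi(w_n \cdot T) = \Psi(T_n)$, because $w_n \cdot T$ is a Bochner integral. Consequently, $\Omega(T) = 1$, whereas $\Omega(\Psi(T)) = 0$ for $\Psi \in \mathcal{E}_0$. Hence $T \notin \Bim(J^\perp)$.
\end{proof}

Together with \cite{LdlS}, this answers the question from \cite{AKT2}:

\begin{corollary}
For $G = \SL(3,\ints)$ and for $G = \SL(3,\mathbb{R})$, there is a closed left ideal $J$ of $L^1(G)$ with $\Bim(J^\perp) \neq (\operatorname{Ran} J)^\perp$.
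\end{corollary}

We conclude by showing that Theorem \ref{thmA} is sharp. Let $H := \{\pm 1\}^\ints \rtimes \ints$, where $\ints$ acts by the shift. This is an amenable locally compact group.

\begin{theorem} \label{sharp}
Let $G$ be a second countable locally compact group without the approximation property. Then:
\begin{items}
\item for any numbers $b_n > 1$ with $b_n \to \infty$, there is $\mu \in M(G \times H)$ with $\|\mu^{\ast n}\| \leq b_n$ for all $n \geq 1$ and $\tHar_\mu \neq \Bim(\Har_\mu)$;
\item for any $\epsilon > 0$, there is a semigroup $\Sigma \subset M(G \times H)$ of measures of norm at most $1 + \epsilon$ with $\tHar_\Sigma \neq \Bim(\Har_\Sigma)$.
\end{items}
\end{theorem}
\begin{proof}
By Theorem \ref{thmB}, there are a closed left ideal $J$ of $L^1(G)$ and $T \in \ker\theta(J) \setminus \Bim(J^\perp)$. Give the open subgroup $K := \{\pm 1\}^\ints$ of $H$ measure one, and let $p_j$ be its $j$-th coordinate function, extended by zero to $H$. Being distinct characters of $K$, the $p_j$ are pairwise orthogonal idempotents of norm one in $L^1(H)$. For a suitable generator $t$ of $\ints$, we have
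\[
  q_j := \delta_{t^j} \ast p_0 = p_j \ast \delta_{t^j} \qquad (j \geq 1).
\]
Put $\tilde{T} := T \otimes M_{p_0}$, and note that $p_0 \cdot M_{p_0} = M_{p_0}$ and $p_j \cdot M_{p_0} = 0$ for $j \neq 0$.

We claim that $\tilde{T} \notin \Bim(\Har_\Sigma)$ for any $\Sigma \subset M(G \times H)$ such that
\begin{equation} \label{killed}
  (a \otimes p_0) \cdot f = 0 \qquad (a \in J, \, f \in \Har_\Sigma).
\end{equation}
Indeed, define a normal functional on $\B(L^2(H))$ by $\psi(S) := \langle (p_0 \cdot S)1_K, p_0 \rangle$. Then $(\id \otimes \psi)(\tilde{T}) = T$. For $f \in \Har_\Sigma$ and $(g,h) \in G \times H$, we have $(\id \otimes \psi)(M_f \lambda(g,h)) = M_{f'}\lambda(g)$, where $f'$ is a slice of $(\delta_e \otimes p_0) \cdot f$ by an element of $L^1(H)$. By (\ref{killed}), $f' \in J^\perp$. So $\id \otimes \psi$ maps $\Bim(\Har_\Sigma)$ into $\Bim(J^\perp)$, and the claim follows.

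For (i), let $(a_j)_{j \geq 1}$ list a countable dense subset of the unit ball of $J$, each element occurring infinitely often. The measures
\[
  \nu_j := \delta_e \otimes p_j + j \, a_j \otimes q_j \qquad (j \geq 1)
\]
are pairwise orthogonal idempotents with $\|\nu_j\| \leq 1 + j$, and they annihilate $\tilde{T}$. Since $b_n > 1$ and $b_n \to \infty$, there are $\epsilon_j \in (0,1)$ with
\[
  (1+j)\min\{ 1, n\epsilon_j \} \leq 2^{-j}(b_n - 1) \qquad (j,n \geq 1).
\]
Let $\mu := \delta_e - \sum_j \epsilon_j\nu_j$. Then $\tilde{T} \in \tHar_\mu$, and
\[
  \|\mu^{\ast n}\| = \Big\| \delta_e - \sum_j (1 - (1-\epsilon_j)^n)\nu_j \Big\| \leq b_n.
\]
If $f \in \Har_\mu$, then $\nu_j \cdot f = 0$ for all $j$, by orthogonality. Hence
\[
  \|(a_j \otimes p_0) \cdot f\| = \|(a_j \otimes q_j) \cdot f\| \leq \|f\|/j.
\]
By the choice of $(a_j)$, this implies (\ref{killed}).

For (ii), let $\Sigma$ consist of the measures $\mu_a := \delta_e \otimes p_0 + a \otimes q_1$ with $a \in J$ and $\|a\|_1 \leq \epsilon$. Then $\mu_a \ast \mu_b = \mu_a$, so that $\Sigma$ is a semigroup, and $\tilde{T} \in \tHar_\Sigma$. Every $f \in \Har_\Sigma$ is annihilated by $\mu_a - \mu_0 = a \otimes q_1$, which again gives (\ref{killed}).
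\end{proof}

\begin{remark}
Three questions are left open. We do not know whether Theorem \ref{thmB} extends to locally compact quantum groups, whether regularity is needed in Theorem \ref{thmA}(a), or whether the single measure in Theorem \ref{sharp}(i) can be found on $G$ itself.
\end{remark}

\end{document}
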